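\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}

\newcommand{\proj}{\mathbf P}
\newcommand{\oh}{{\mathcal{O}}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\br}{{br}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Branch divisors of stable maps as determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\pagestyle{plain}
\setcounter{section}{-1}
\section{\bf{Introduction}}

Let $D$ be a nonsingular, connected, projective curve over $\com$, and
let $f:C\to D$ be a cover of degree $d>0$ by a nonsingular curve of
genus $g$. The zeros of the differential $f^*\omega_D\to\omega_C$ push
forward to the branch divisor $\br(f)$, an effective divisor on $D$ of
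degree
$$r=2g-2-d(2g(D)-2).$$
Fantechi and Pandharipande [FP] proved that $f\mapsto\br(f)$ extends to
a morphism
\begin{equation}
\label{gam}
\gamma:\Mbar_g(D,d)\to\Sym^r(D)
\end{equation}
on the whole stack of stable maps. We give a short proof of their
theorem by writing the branch divisor as a single $r\times r$
determinant.

The value of $\gamma$ at a map $f:C\to D$ with nodal domain is as
follows. Among the components of the normalization of $C$, write
$a_i:A_i\to D$ for those which cover $D$, and $B_j$ for those which are
sent to points $p_j$. If $N$ is the sum of the nodes of $C$, then
\begin{equation}
\label{points}
\gamma([f])=\sum_i\br(a_i)+\sum_j(2g(B_j)-2)[p_j]+2f_*(N).
\end{equation}
The difficulty is to realize (\ref{points}) by an effective Cartier
divisor in families whose base may be nonreduced and whose members may
all have contracted components.

Let $\pi:C\to S$, $f:C\to D$ be such a family, and let
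$F=(f,\pi):C\to D\times S$. As in [FP], we start from the complex
$$E=[f^*\omega_D\to\omega_{C/S}].$$
Section \ref{bundles} contains the one vanishing statement we need: on
each fiber, the twist of $E$ by {\em any} line bundle from $D$ has
hypercohomology of dimension $r$, all in degree $0$. The spaces
$$V_{(p,s)}=\HH^0(C_s,E_s\otimes f_s^*\oh_D(-p)),\qquad
W_{(p,s)}=\HH^0(C_s,E_s)$$
therefore form two vector bundles of rank $r$ on $D\times S$. The
inclusions $\oh_D(-p)\subset\oh_D$ give a map $\phi:V\to W$. In Section
\ref{branch}, we define
\begin{equation}
\label{det}
\br(F)=\{\det\phi=0\}
\end{equation}
and compute the fibers of $\br(F)$. Effectivity and compatibility with
base change are visible from (\ref{det}). For $D=\proj^1$, the map
$\phi$ is a pencil of matrices, described in Section \ref{line}.

In [FP], the divisor is obtained from $RF_*E$ by extending Mumford's
divisor construction ([Mu], \S 5.3) to perfect torsion complexes. This
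requires a study of depth $0$ points and of direct images under the
non-flat map $F$. Effectivity is then a separate problem, solved with
the theorem on formal functions and Mumford's effectivity theorem. The
later treatments known to us, among them [OP], [Du], [Le], and [Ne], rest
on that argument. None of these steps is needed here, and no result of
[FP] is used. The divisor (\ref{det}) nevertheless equals theirs over
every base. (Their construction also assigns a divisor, not always
effective, to maps of higher relative dimension. We do not treat that
case.)

Several ideas are borrowed. The complex $E$, formula (\ref{points}),
and the use of the normalization to prove it are from [FP]. The two
ingredients of Lemma \ref{vanish}, constancy of sections on contracted
components and Serre duality, occur in [FP], \S 3.3. Finding the
equation of a locus as the determinant of a direct image from an
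incidence correspondence goes back to Cayley and Grothendieck, see [KM].
Eisenbud and Schreyer [ES] use vanishing conditions to reduce such a
direct image to one square matrix in the case of Chow forms. For
zero-dimensional sheaves, this is the familiar description of the
Hilbert--Chow morphism by a characteristic polynomial. Our contribution
is the observation that $E$ satisfies the required vanishing, even when
$f$ contracts components.

\section{\bf{Vector bundles}}
\label{bundles}

\subsection{Notation}
Schemes are of finite type over $\com$, and points are closed unless
stated otherwise. A {\em family} over a scheme $S$ consists of
\begin{enumerate}
\item[(i)] a flat proper morphism $\pi:C\to S$ whose fibers are
connected nodal curves of arithmetic genus $g$,
\item[(ii)] a morphism $f:C\to D$ of degree $d>0$ on every fiber.
\end{enumerate}
Stability will play no role.

The dualizing sheaf $\omega_{C/S}$ is a line bundle. There is a unique
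map $\Omega_{C/S}\to\omega_{C/S}$ which is the identity where $\pi$ is
smooth, and both the sheaf and the map commute with base change ([Kn],
\S 1). In \'etale coordinates $xy=t$ at a node, $\omega_{C/S}$ is
generated by $\eta=dx/x=-dy/y$, and the map is $dx\mapsto x\eta$,
$dy\mapsto -y\eta$. Composition with $df$ gives
$$\delta:f^*\omega_D\to\omega_{C/S}.$$
Let $E$ be the complex formed by $\delta$ in degrees $-1$ and $0$.

\subsection{Direct images}
\label{direct}
We use cohomology and base change in the following standard form ([St],
Tag 0B91). Let $\rho:X\to T$ be flat and proper, and let $G$ be a finite
complex of vector bundles on $X$. Then $R\rho_*G$ is locally represented
by a finite complex of free sheaves of finite rank, and its formation
commutes with every base change, naturally in $G$.

Near a point $t\in T$, we may split off acyclic summands from the free
complex until its differentials vanish at $t$. The $i$-th term then has
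rank $\dim\HH^i(X_t,G_t)$. Hence:

\begin{enumerate}
\item[$(*)$] {\em If $\HH^i(X_t,G_t)=0$ for all $t$ and all $i\neq0$,
then $R\rho_*G$ is a vector bundle in degree $0$. It has fibers
$\HH^0(X_t,G_t)$ and commutes with base change.}
\end{enumerate}

\subsection{Vanishing}

\begin{lm}
\label{vanish}
Let $S$ be a point, and let $L$ be a line bundle on $D$. Then
$\HH^i(C,E\otimes f^*L)$ vanishes for $i\neq0$ and has dimension $r$ for
$i=0$.
\end{lm}

\begin{proof}
Only the degrees $-1,0,1$ can occur. In degree $-1$, we have the kernel
of
\begin{equation}
\label{hzero}
\delta:H^0(C,f^*(\omega_D\otimes L))\to H^0(C,\omega_C\otimes f^*L).
\end{equation}
Let $u$ lie in the kernel. In characteristic $0$, the map $\delta$ is
generically nonzero on each component which dominates $D$. So $u$
vanishes on these components, and there is at least one since $d>0$. On
a contracted component, $f^*(\omega_D\otimes L)$ is trivial, so $u$
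vanishes identically as soon as it vanishes at one point. As $C$ is
connected and reduced, $u=0$. Thus (\ref{hzero}) is injective for every
$L$.

In degree $1$, we have the cokernel of
$$\delta:H^1(C,f^*(\omega_D\otimes L))\to H^1(C,\omega_C\otimes f^*L).$$
The Serre dual of this map is (\ref{hzero}) with $L$ replaced by
$(\omega_D\otimes L)^{-1}$, which is injective. So the cokernel vanishes.

By Riemann--Roch, the dimension in degree $0$ is
$$\chi(E\otimes f^*L)=\deg\omega_C-\deg f^*\omega_D=r.\qedhere$$
\end{proof}

\section{\bf{Branch divisors}}
\label{branch}

\subsection{The determinant}
Fix a family over $S$, and consider the maps
$$q:D\times C\to C,\qquad
\rho:D\times C\to D\times S,\qquad
j:C\to D\times C,$$
where $q$ is the projection, $\rho=\mathrm{id}\times\pi$, and
$j=(f,\mathrm{id})$. The map $\rho$ is flat and proper, and
$\rho\circ j=F$.

The graph $\Gamma=j(C)$ is a section of the smooth relative curve $q$,
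hence an effective Cartier divisor. It is the inverse image of the
diagonal of $D\times D$ under $\mathrm{id}\times f$. Therefore
$\oh(-\Gamma)$ restricts to $f_s^*\oh_D(-p)$ on the fiber
$\rho^{-1}(p,s)=C_s$. Tensoring the ideal sequence of $\Gamma$ with
$q^*E$ gives an exact sequence of complexes
\begin{equation}
\label{graph}
0\to q^*E\otimes\oh(-\Gamma)\to q^*E\to j_*E\to0.
\end{equation}
Let
$$\phi:V=R^0\rho_*(q^*E\otimes\oh(-\Gamma))\longrightarrow
W=R^0\rho_*(q^*E)$$
be the map induced by the first arrow.

\begin{pr}
\label{square}
The sheaves $V$ and $W$ are vector bundles of rank $r$ on $D\times S$,
and $\phi$ commutes with every base change $S'\to S$. Moreover,
$$RF_*E\cong[V\xrightarrow{\ \phi\ }W],$$
with $W$ in degree $0$.
\end{pr}

\begin{proof}
Lemma \ref{vanish}, for $L=\oh_D(-p)$ and $L=\oh_D$, shows that $(*)$
applies to the first two terms of (\ref{graph}). Their derived direct
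images are thus the rank $r$ bundles $V$ and $W$. The first arrow of
(\ref{graph}) commutes with base change in $S$, hence so does $\phi$.
Applying $R\rho_*$ to (\ref{graph}) identifies the cone of $\phi$ with
$R\rho_*j_*E=RF_*E$.
\end{proof}

\noindent{\bf Definition.} The {\em branch divisor} $\br(F)\subset
D\times S$ is the zero scheme of the section $\det\phi$ of the line
bundle $\det W\otimes(\det V)^{-1}$.

\subsection{Moduli points}

\begin{lm}
\label{fiber}
Let $S$ be a point. Then $\det\phi$ is not identically zero on $D$. Its
divisor has degree $r$ and equals the right side of (\ref{points}).
\end{lm}

\begin{proof}
Remove from $D$ the images of the nodes, the contracted components, and
the ramification points. Over the remaining dense open set $U$, the map
$\delta$ is an isomorphism. By Proposition \ref{square}, $\phi$ is an
isomorphism on $U$. Hence $\det\phi\neq0$, the map $\phi$ is injective,
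and $Rf_*E\cong\coker\phi$. Diagonalizing $\phi$ over the discrete
valuation ring $\oh_{D,p}$ shows
\begin{equation}
\label{length}
\mathrm{ord}_p(\det\phi)=\mathrm{length}\,(\coker\phi)_p
=\sum_i(-1)^i\,\mathrm{length}\,(R^if_*E)_p.
\end{equation}

For a coherent sheaf $G$ on $C$ which vanishes over $U$, let
$$\chi_p(G)=\mathrm{length}\,(f_*G)_p-\mathrm{length}\,(R^1f_*G)_p.$$
This is the Euler characteristic of the summand of $G$ supported over
$p$. For a map $u$ of coherent sheaves on $C$ which is an isomorphism
over $U$, let
$$\ind(u)=\sum_p\big(\chi_p(\coker u)-\chi_p(\ker u)\big)[p].$$
The cohomology sheaves of $E$ are $\ker\delta$ in degree $-1$ and
$\coker\delta$ in degree $0$. So (\ref{length}) says that the divisor of
$\det\phi$ is $\ind(\delta)$. Its degree is $\chi(E)=r$.

We have $\ind(vu)=\ind(u)+\ind(v)$, by the exact sequence
$$0\to\ker u\to\ker vu\to\ker v\to\coker u\to\coker vu\to\coker v\to0.$$
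Let $\nu:\tilde C\to C$ be the normalization, and let
$\tilde f=f\circ\nu$. The map $\delta$ factors as
$$f^*\omega_D\longrightarrow\nu_*\tilde f^*\omega_D
\xrightarrow{\ \nu_*d\tilde f\ }\nu_*\omega_{\tilde C}
\longrightarrow\omega_C,$$
since the two maps agree away from the nodes and $\omega_C$ is torsion
free. Each outer arrow is injective, with cokernel of length $1$ at each
node and $0$ elsewhere. Together they contribute $2f_*(N)$.

Since $\nu$ is finite, the index of the middle arrow can be computed on
the components of $\tilde C$. On $A_i$, the map $d\tilde f$ is injective
and vanishes along the ramification divisor, so it contributes
$\br(a_i)$. On $B_j$, it is the zero map $\oh_{B_j}\to\omega_{B_j}$, so
it contributes
$$\big(\chi(\omega_{B_j})-\chi(\oh_{B_j})\big)[p_j]=(2g(B_j)-2)[p_j].$$
The sum of these contributions is (\ref{points}).
\end{proof}

\subsection{The morphism}
We recall two facts about divisors on curves ([Mi], \S 3). If a section
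of a line bundle on $D\times S$ is nonzero on every $D\times\{s\}$, its
zero scheme is an effective Cartier divisor, flat over $S$. The functor
of such relative divisors of degree $r$ is represented by
$\mathrm{Hilb}^r(D)=\Sym^r(D)$.

By Proposition \ref{square} and Lemma \ref{fiber}, these facts apply to
$\det\phi$. Every family therefore determines a morphism
$S\to\Sym^r(D)$, compatibly with base change and with isomorphisms of
families. On families of stable maps, this defines the morphism
(\ref{gam}). It remains to identify $\br(F)$ with the two earlier
notions of branch divisor.

Suppose $\pi$ is smooth. Then $F$ is finite and flat, and the classical
branch divisor is cut out by the norm of $\delta$, that is, by the
determinant of the map of rank $d$ bundles
$$F_*\delta:F_*f^*\omega_D\to F_*\omega_{C/S}.$$
Both $F_*\delta$ and $\phi$ are square presentations of the sheaf
$R^0F_*E$. Their determinants generate the same ideal, the zeroth
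Fitting ideal of this sheaf. So $\br(F)$ is the classical divisor, as a
scheme.

For general $\pi$, the divisor of [FP] is by definition $div(RF_*E)$,
computed from any local representation of $RF_*E$ by a finite free
complex. On a square matrix in degrees $-1,0$ whose determinant is not a
zero divisor, $div$ is by definition the divisor of the determinant.
Proposition \ref{square} provides such a representation, so
$div(RF_*E)=\br(F)$. This completes the proof of the main result.

\begin{tm}
\label{main}
For every family over $S$, the subscheme $\br(F)\subset D\times S$ is an
effective Cartier divisor, flat of degree $r$ over $S$. It commutes with
base change, equals $div(RF_*E)$, and is the classical branch divisor
when $\pi$ is smooth. For all $g\geq0$ and $d>0$, the universal branch
divisor induces a morphism
$$\gamma:\Mbar_g(D,d)\to\mathrm{Hilb}^r(D)=\Sym^r(D)$$
which extends the classical one and is given on points by
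(\ref{points}).
\end{tm}

\section{\bf{Maps to the projective line}}
\label{line}

Let $D=\proj^1$, with coordinates $x_0,x_1$. By Lemma \ref{vanish} and
$(*)$,
$$V_0=R^0\pi_*(E\otimes f^*\oh(-1)),\qquad W_0=R^0\pi_*E$$
are vector bundles of rank $r=2g-2+2d$ on $S$. Multiplication by
$f^*x_i$ defines maps $\phi_i:V_0\to W_0$. The graph $\Gamma$ has
equation $x_0f^*x_1-x_1f^*x_0$. By base change and the projection
formula,
$$V=\oh(-1)\boxtimes V_0,\qquad W=\oh\boxtimes W_0,\qquad
\phi=x_0\phi_1-x_1\phi_0.$$
Viewing $\Sym^r(\proj^1)=\proj^r$ as the space of binary forms of degree
$r$, we obtain
$$\gamma=[\det(x_0\phi_1-x_1\phi_0)],\qquad
\gamma^*\oh_{\proj^r}(1)\cong\det W_0\otimes(\det V_0)^{-1}.$$

By Theorem \ref{main}, this is the morphism used in [FP], \S 4 to
express Hurwitz numbers as Hodge integrals. The localization computation
given there applies to it without change.

\end{document}
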